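\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\tk}{\widetilde{k}}
\newcommand{\kc}{k^\circ}
\newcommand{\kcc}{k^{\circ\circ}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{Lifting problem for wild covers of Berkovich curves of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
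Brezner and Temkin enhanced the reduction of a cover $f\colon Y\to X$ of Berkovich curves by the different and the reduction of the trace form, and proved a lifting theorem for minimally wild covers. We treat covers of arbitrary degree. We find all local restrictions on the enhanced reduction. They suffice for lifting over any given $X$ if no proper component of the reduction of $X$ lies below an inseparable component. If $X$ may vary, each proper component can also carry one Frobenius sheet of any degree $q=p^n$, provided that the trace form is refined to a $(q-1)$-jet. For $q=p$ no refinement is needed. Counterexamples show that these hypotheses cannot be dropped. In particular, the lifting theorem fails for covers that are only minimally wild on the source.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
A cover $f\colon Y\to X$ of Berkovich curves with compatible semistable models reduces to a finite morphism $\lambda\colon C\to D$ of nodal log curves. The lifting problem asks which $\lambda$, and which further invariants on it, arise in this way. Amini, Baker, Brugall\'e and Rabinoff solved it for residually tame covers, with $X$ given in advance \cite{ABBR}. A wild cover has two more invariants: the different function $\delta_f$ of \cite{CTT}, and the reduction of the trace form, introduced by Brezner and Temkin \cite{BT}. For cyclic covers of degree $p$, related invariants were studied by Henrio \cite{Hen} and Sa\"{\i}di \cite{Sai}.

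The main result of \cite{BT}, Theorem~6.2.3, lifts enhanced morphisms that are \emph{minimally wild}. This means that each wild point has multiplicity $p$ and no fiber contains two of them. The curve $X$ is an output of that theorem. Its authors ask about general wild covers. They expect the local problem at points of type~2 to be tractable, and they note that their gluing argument, which rests on a classification of $p$-covers of annuli, would have to be replaced. Hippold's construction of wild Hurwitz spaces \cite{Hip} uses their theorem and also stays in degree $p$; see \cite[\S1.1]{Tem} for the present state of the subject. In this paper we remove the bound on the degree.

\subsection{Methods and main results}

\subsubsection{Enhancements}
The invariants of $f$ at a component of $C$ are a constant $c$, whose absolute value is the different, and the reduction $\phi$ of the trace form divided by $c$. Theorem~\ref{localth} characterizes the pairs $(c,\phi)$ that occur, in any degree, by one equation involving an iterate of the Cartier operator. In degree $p$ this is the dichotomy between exact and mixed forms of \cite{BT}, which was expressed through the Cartier operator in \cite{Hip}. We also find the exact conditions at closed points of $C$. A system of pairs satisfying all these conditions is called an \emph{enhancement} of $\lambda$. Every cover gives rise to one (Theorem~\ref{redth}).

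\subsubsection{Pure data}
We call $f$ \emph{pure} at a point of type 2 if it is congruent there to a Frobenius map modulo the different. In suitable coordinates this means that $x=y^q+cg(y)$, where $q=p^n$ and $|p|\le|c|<1$. In this case the whole $(q-1)$-jet of $f$ can be divided by $c$ and reduced. We call the result a \emph{pure datum}, and we allow such data in enhancements. A wild point of multiplicity $p$ is always pure, and its pure datum is equivalent to $(c,\phi)$.

\subsubsection{The lifting theorem}
A component of $D$ is called \emph{critical} if it is proper and $\lambda$ is not generically \'etale over it. The following statement combines Theorems~\ref{fixedth} and~\ref{mainth}.

\begin{mainthm}
Let $\lambda\colon C\to D$ be an enhanced finite morphism of nice log curves, of any degree.

(i) If $D$ has no critical components, then $\lambda$ and its enhancement lift to a cover of any given curve $X$ with log reduction $D$.

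(ii) Assume that over each critical component there is only one inseparable component of $C$, and that it has degree $p$ or carries a pure datum. Then $\lambda$ and its enhancement lift to a cover of some $X$.
\end{mainthm}

Neither part bounds the multiplicities of wild closed points or their number in a fiber, and neither restricts $\lambda$ over the non-proper components. The theorem of Brezner and Temkin is a special case of (ii), see Remark~\ref{btrem}. Part (i) implies that an arbitrary enhanced morphism is realized by a cover of any given $X$, outside one residue disc for each critical component (Corollary~\ref{stablecor}).

\subsubsection{The limits of lifting}
One would like every enhanced morphism to lift. This is false. Define the \emph{type} of $\lambda$ over a component of $D$ to be the list of multiplicities greater than $1$ in a general fiber. By the Main Theorem, every enhancement lifts if the types over the proper components are empty or equal to $(p)$. Theorem~\ref{counterth} gives, over any ground field, a non-liftable enhancement of \emph{each} other type. It also shows that $X$ cannot be prescribed in type $(p)$. So the range of types is determined exactly. We do not give a criterion for an individual enhancement outside the scope of the Main Theorem to lift.

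\subsubsection{The method}
As in \cite{ABBR} and \cite{BT}, we lift components and closed points separately and then glue. We do not classify covers of annuli. Instead, we perturb the lift of a component until it matches the given local lifts. The tool is a partition of unity by high $p$-power powers, whose derivatives are too small to affect the enhancement. This works on affine components. On a critical component we first remove a general point, and then put it back using a rigidity property of pure covers.

\subsection{The structure of the paper}
Section~\ref{jetsec} solves the local problem at points of type 2. Enhancements are defined in Section~\ref{enhsec}. The two parts of the Main Theorem are proved in Sections~\ref{fixedsec} and~\ref{propersec}. Section~\ref{countersec} contains the counterexamples.

\subsubsection{Conventions}
The field $k$ is algebraically closed and complete for a non-trivial real valuation, and $\cha\tk=p>0$. For $a\in k$ and $\alpha\in\tk$ we write $a\equiv\alpha$ if $|a|\le1$ and $\wt a=\alpha$. As in \cite{BT}, a \emph{nice} curve is a connected, compact, separated, quasi-smooth, strictly $k$-analytic curve. A \emph{cover} is a finite generically \'etale morphism of nice curves. We use freely the dictionary between triangulations and semistable models recalled in \cite[\S5]{BT}. A triangulation of a cover is a compatible pair of triangulations that contains all ramification points.

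A \emph{chart} is a $\kc$-algebra $B$ such that $\Spf B$ is a smooth affine formal curve with irreducible special fiber. Charts with the same reduction are isomorphic. A hat over a function denotes a lift of it.

\section{Points of type 2}\label{jetsec}

\subsection{Jets}

\subsubsection{Branches}
Let $\eta$ be a point of type 2 on a quasi-smooth curve, and let $v$ be a closed point of its residue curve. The branch $v$ is represented by annuli $\sigma<|y|<1$ on which $|y|$ tends to $1$ at $\eta$. We call such a $y$ a \emph{coordinate at $v$}.

Let $\cR_v$ be the ring of series $g=\sum_{m\in\mathbf Z}a_my^m$ that converge and are bounded on one of these annuli. Its norm $|g|=\sup|a_m|$ is the limit of the supremum norms as $\sigma\to1$. Functions defined near $\eta$ embed isometrically into $\cR_v$, and elements of norm at most $1$ have reductions in $\tk((\wt y))$. If $\wt g$ has finite order $m$, then $a_my^m$ strictly dominates the other terms for $\sigma$ close to $1$.

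\subsubsection{Norms of jets}
Fix $\ell\ge1$. On a smooth curve put $\Omega^{(\ell)}=I/I^{\ell+1}$, where $I$ is the ideal of the diagonal, and let $d_\ell g$ be the class of $1\otimes g-g\otimes1$. Thus $\Omega^{(1)}=\Omega$. If $y$ is an \'etale coordinate, then the elements $(d_\ell y)^l$ with $1\le l\le\ell$ form a basis, and
\[
d_\ell g=\sum_{l=1}^\ell\partial^{[l]}g\cdot(d_\ell y)^l,
\]
where $\partial^{[l]}$ are the Hasse derivatives with respect to $y$. They satisfy $\partial^{[i]}\partial^{[l]}=\binom{i+l}{i}\partial^{[i+l]}$. We write $\partial=\partial^{[1]}$. The chain rule reads
\begin{equation}\label{chain}
d_\ell G(g_1,g_2)=\sum_{(i,j)\ne(0,0)}(\partial^{[i,j]}G)(g_1,g_2)\,(d_\ell g_1)^i(d_\ell g_2)^j.
\end{equation}

We use this notation on charts, near $\eta$, and in $\cR_v$. In these cases we take $y$ of norm $1$ with separating reduction, and we declare the above basis orthonormal. The Hasse derivatives do not increase norms and commute with reduction. By \eqref{chain}, the norm $\|\ \|$ and the reduction of jets do not depend on $y$.

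Given $c\in k$ with $0<|c|\le1$, put
\[
N(g)=\max\left(|g|,\ |c|^{-1}\|d_\ell g\|\right).
\]
This norm is submultiplicative. If $N(g)\le1$ and $|g|=|g^{-1}|=1$, then $N(g^{-1})\le1$. If $y$ is a coordinate at $v$ or the inverse of one, then
\begin{equation}\label{weights}
N\Big(\sum a_my^m\Big)=\sup_m\frac{|a_m|}{r_m},\qquad
r_m^{-1}=\max\Big(1,\ \max_{1\le l\le\ell}\Big|c^{-1}\tbinom ml\Big|\Big).
\end{equation}
Note that $|c|\le r_m\le1$.

\begin{lem}\label{Rlem}
Let $q>1$ be a power of $p$, let $\ell=q-1$, and let $|c|<1$. Let $h\colon A\to B$ be a homomorphism of charts with \'etale coordinates $x$ and $y$, whose reduction identifies $\wt A$ with $\wt B^q$. Put $R=\{b\in B: N(b)\le1\}$ and assume that $h(x)\in R$. Then:

(i) $R=h(A)+cB$;

(ii) $|p|\le|c|$, and $b^q\in R$ for any $b\in B$;

(iii) $\partial^{[l]}R\subseteq R$ for any $l$, and $\partial^{[l]}R\subseteq cB$ if $q\nmid l$.
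\end{lem}
\begin{proof}
(i) The chain rule gives $h(A)\subseteq R$, and clearly $cB\subseteq R$. Any $b\in B$ can be written as $\sum_{i<q}h(a_i)y^i$, since this holds for the reductions. For $0<l<q$ we have $\partial^{[l]}b=\sum_i\binom il h(a_i)y^{i-l}$ modulo $cB$. If $b\in R$, then descending induction on $l$ shows that $h(a_l)\in cB$ for all $l>0$.

(ii) The element $\partial^{[q]}h(x)$ is a unit, and
\[
\tbinom q{q/p}\partial^{[q]}h(x)=\partial^{[q-q/p]}\partial^{[q/p]}h(x)\in cB.
\]
The binomial coefficient has absolute value $|p|$, so $|p|\le|c|$. Since $(d_\ell b)^q=0$, the jet $d_\ell(b^q)=\sum_{0<l<q}\binom ql b^{q-l}(d_\ell b)^l$ is divisible by $p$.

(iii) The first claim holds because the Hasse derivatives commute. If $l=iq+l_0$ with $0<l_0<q$, then $\partial^{[iq]}\partial^{[l_0]}=\binom l{l_0}\partial^{[l]}$, and the coefficient is prime to $p$.
\end{proof}

\subsection{Reduction data}

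\subsubsection{Induced data}
Let $L/K$ be a finite extension of one-dimensional function fields over $\tk$. A \emph{datum} on $L/K$ is a pair $(c,\Phi)$. Here $c\in k$ satisfies $0<|c|\le1$, and $\Phi\colon\Omega_K\to\Omega_L^{(\ell)}$ is a $K$-linear map whose projection $\phi\colon\Omega_K\to\Omega_L$ is non-zero. Two cases are allowed:
\begin{itemize}
\item data \emph{of order one}, where $\ell=1$ and so $\Phi=\phi$;
\item \emph{pure} data, where $K=L^q$ with $q>1$, $\ell=q-1$ and $|c|<1$.
\end{itemize}

Let $h$ be a morphism of germs of curves taking $\eta$ to $\xi$, with residue extension $L/K$. We say that $h$ \emph{induces} $(c,\Phi)$ if for any function $x$ near $\xi$ with $|x|\le1$, the jet $c^{-1}d_\ell(h^*x)$ has norm at most $1$ and reduces to $\Phi(d\wt x)$. By the chain rule it suffices to check this for one $x$ with separating reduction, and it then holds on all branches as well. The same definition applies to morphisms of branches.

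In order one this says that $|c|$ is the different of $h$ at $\eta$, and $\phi$ is the reduction of $c^{-1}\tau_h$, where $\tau_h\colon h^*\Omega\to\Omega$ is the trace form. These are the invariants of \cite[\S3.4]{BT}. We say that $h$ is \emph{pure} at $\eta$ if it induces a pure datum. This happens exactly when $K=L^q$ with $q>1$ and the first $q-1$ Hasse derivatives of $h$ are bounded by the different.

\subsubsection{Admissible data}
Let $\cC$ denote the Cartier operator. Let $\nu\ge0$ be the smallest integer such that $|p^\nu|\le|c|$, and let $\kappa$ be the reduction of $p^\nu/c$. A datum of order one is \emph{admissible} if
\begin{equation}\label{A1}
K\subseteq L^{p^\nu}\quad\text{and}\quad
\cC^\nu\big(\phi(da)\big)=d\big((\kappa a)^{1/p^\nu}\big)\ \text{ for all }a\in K.
\end{equation}
For $|c|=1$ this means that $L/K$ is separable and $\phi$ is its trace form times $\kappa$. For $|p|<|c|<1$ it means that $L/K$ is inseparable and $\phi$ takes exact values on exact forms.

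A pure datum is \emph{admissible} if $|p|\le|c|$ and there are a separating element $a=w^q$ of $K$ and an element $g\in L$ such that
\begin{equation}\label{A2}
\Phi(da)=d_\ell g+\sum_{0<l<q}\wt{c^{-1}\tbinom ql}\;w^{q-l}(d_\ell w)^l.
\end{equation}
The sum vanishes unless $|c|=|p|$. For $q=2$ the two definitions agree.

\begin{theor}\label{localth}
(i) Any datum induced by a morphism is admissible.

(ii) Let $X$ and $Y$ be smooth projective curves with good reduction, whose vertices $\xi$ and $\eta$ have residue fields $K$ and $L$. Any admissible datum on $L/K$ is induced by a morphism from a neighborhood of $\eta$ to $X$.
\end{theor}
\begin{proof}
(i) Assume that $\ell=1$. Lift $a\in K$ to a function $x$, and expand $h^*x=\sum a_my^m$ on some branch. Then $|ma_m|\le|c|$, so $\wt a_m=0$ unless $p^\nu$ divides $m$. Hence $a\in L^{p^\nu}$. Moreover,
\[
\cC^\nu\big(\phi(da)\big)
=\cC^\nu\Big(\sum_m\wt{c^{-1}ma_m}\,\wt y^m\frac{d\wt y}{\wt y}\Big)
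=\sum_m m\,(\kappa\wt a_{p^\nu m})^{1/p^\nu}\,\wt y^m\frac{d\wt y}{\wt y},
\]
and this is the right side of \eqref{A1}.

In the pure case, restrict $h$ to a homomorphism of charts $A\to B$ such that $w\in\wt B$. By Lemma~\ref{Rlem}, $|p|\le|c|$ and $\wh w^q=h(x)-cb$ for some $x\in A$ and $b\in B$. Then $\wt x=a$, and \eqref{A2} holds with $g=\wt b$.

(ii) Assume that $\ell=1$, and choose a separating element $a=w^{p^\nu}$ of $K$. By \eqref{A1}, the form $\phi(da)-\kappa w^{p^\nu-1}dw$ is killed by $\cC^\nu$. The kernel of $\cC$ consists of the exact forms, and $\cC^i(g^{p^i-1}dg)=dg$. By induction, any form killed by $\cC^\nu$ can therefore be written as $\sum_{i<\nu}g_i^{p^i-1}dg_i$. Do this for our form, choose rational lifts, and put
\[
H=\wh w^{\,p^\nu}+\sum_{i<\nu}cp^{-i}\,\wh g_i^{\,p^i}.
\]
In the pure case put $H=\wh w^{\,q}+c\wh g$. In both cases $H$ reduces to $a$, and $c^{-1}d_\ell H$ reduces to $\Phi(da)$.

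Let $x$ be a rational function on $X$ lifting $a$. The field $\cH(\xi)$ is unramified over $\wh{k(x)}$. So $x\mapsto H$ extends to an embedding $\cH(\xi)\to\cH(\eta)$ lifting $K\subseteq L$. Finite \'etale covers of a germ are equivalent to those of its completed residue field \cite[Theorem~3.4.1]{Ber}. Hence, near $\eta$, the map $H\colon Y\to\mathbf P^1$ factors through $x\colon X\to\mathbf P^1$. This gives a morphism $h$ with $h^*x=H$.
\end{proof}

\subsubsection{Coefficient discs}\label{discsec}
Fix an admissible datum and a place $v$ of $L$ over a place $u$ of $K$. Let $\wt x,\wt y$ be formal uniformizers at $u,v$, or the inverses of such. Expand
\[
\wt x=\sum_m\alpha_m\wt y^m,\qquad
\Phi(d\wt x)=\sum_{l,m}\beta_{m,l}\,\wt y^{m-l}(d_\ell\wt y)^l,
\]
and define
\[
\Delta_m=\left\{a\in k:\ a\equiv\alpha_m,\ \ c^{-1}\tbinom ml a\equiv\beta_{m,l}\ \text{ for }1\le l\le\ell\right\}.
\]
A morphism of branches $x=\sum a_my^m$ induces the datum if and only if $a_m\in\Delta_m$ for all $m$. By Theorem~\ref{localth}, $\Delta_m$ is non-empty. So it is an open disc of radius $r_m$, contained in $\{|a|\le r_m\}$.

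Let $n_v$ be the multiplicity of $v$, and let $s_v=\ord_v\phi-n_v+1$ be the logarithmic order of $\phi$. For uniformizers, $n_v+s_v$ is the smallest $m$ with $\beta_{m,1}\ne0$. For inverses of uniformizers, $n_v-s_v$ is the largest such $m$.

\begin{rem}\label{prem}
Assume that $K=L^p$. Since $\partial^{[l]}=\partial^l/l!$ for $l<p$, the norms $N$ for $\ell=1$ and $\ell=p-1$ coincide. Hence an admissible datum of order one refines uniquely to an admissible pure datum. The two are induced by the same morphisms and have the same discs $\Delta_m$.
\end{rem}

\section{Enhanced reduction}\label{enhsec}

\subsection{Enhancements}

\subsubsection{Nice log curves}
We use a concrete form of the log curves of \cite[\S5.1]{BT}. A \emph{nice log curve} is a connected nodal $\tk$-curve, not necessarily proper, with finitely many marked smooth points and a parameter at each node. The other smooth points are called \emph{ordinary}. The parameter assigns to a pair of uniformizers of the two branches a class $\varpi\in(\kcc\setminus\{0\})/(1+\kcc)$, and it depends bilinearly on their leading terms.

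In the log reduction of a triangulated curve, a pair of uniformizers lifts to coordinates $x$ and $x'$ on the annulus over the node such that $xx'$ is constant. The parameter is the class of this constant. Every nice log curve is a log reduction: lift the normalized components, remove the residue discs at the branches of nodes, and glue in annuli.

A \emph{finite morphism} $\lambda\colon C\to D$ is a finite map of curves such that the preimages of the nodes and of the marked points are exactly the nodes and the marked points. The branches of a node with parameter $\pi$ must map to the two branches of its image with the same multiplicity $n$. We also require $\varpi=\pi^n$ whenever the uniformizers are chosen so that both expansions of $\lambda$ have leading coefficient $1$. We identify parameters with their representatives in $k$, and we write $C_j$ and $D_i$ for the normalized components.

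\subsubsection{The definition}
An \emph{enhancement} of $\lambda$ is a choice of an admissible datum $(c_j,\Phi_j)$ on each $C_j$, subject to the following conditions at closed points.
\begin{itemize}
\item[(O)] At an ordinary point $v$, we have $\ord_v\phi=0$, and $0\in\Delta_m$ for $m\le0$.
\item[(M)] At a marked point $v$, we have $0\in\Delta_m$ for $m<n_v$. If $\cha k=0$, then also $s_v=0$.
\item[(N)] At a node with branches $v$ and $v'$, we have $s_v+s_{v'}=0$ and
\[
\Delta_m\cap\varpi\pi^{-m}\Delta'_m\ne\emptyset\quad\text{for all }m\in\mathbf Z.
\]
Here $\Delta_m$ is formed with the uniformizers at $v$, and $\Delta'_m$ with the inverses of the uniformizers at $v'$.
\end{itemize}
In order one, (O) just says that $\ord_v\phi=0$. Similarly, (M) says that $s_v\ge0$, with equality if $\cha k=0$. The proof of Lemma~\ref{modellem} shows that the intersection in (N) is automatically non-empty for large $|m|$.

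A \emph{lift} of an enhanced morphism is a triangulated cover with log reduction $\lambda$ that induces the given data at all vertices.

\subsection{Local models}
A \emph{model} of a closed point $z\in C$ is a finite morphism $x=F(y)$ that induces the given data on the branches of $z$ and has the following form.
\begin{itemize}
\item If $z$ is ordinary, $F$ is an \'etale morphism of open unit discs.
\item If $z$ is marked, $F$ is a morphism of open unit discs, \'etale outside $0$, with $F^{-1}(0)=\{0\}$.
\item If $z$ is a node, $F$ is an \'etale morphism from $|\pi|<|y|<1$ to $|\varpi|<|x|<1$.
\end{itemize}
We write $F_v$ for the expansion of $F$ in the coordinates at the branch $v$. At the second branch of a node these coordinates are $\pi/y$ and $\varpi/x$.

\begin{lem}\label{modellem}
Assume that the data are admissible.

(i) The condition (O), (M) or (N) holds at $z$ if and only if $z$ has a model. In particular, it does not depend on the uniformizers or on the order of the branches.

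(ii) Suppose that it holds. For each branch $v$ of $z$, let $x=h_v(y)$ be a morphism of branches inducing the datum. Then there is a model with $N(F_v-h_v)<1$ for each $v$.
\end{lem}
\begin{proof}
Write $n=n_v$ and $s=s_v$. Suppose that $F=\sum a_my^m$ is a model. Then $a_m\in\Delta_m$, and at a node also $a_m\pi^m\varpi^{-1}\in\Delta'_m$.

At an ordinary point, $a_m=0$ for $m<0$ and $a_0\in\Delta_0=\kcc$. The series $c^{-1}\partial F$ has non-zero reduction and no zeros, so it is a unit of $\kc[[y]]$. This gives (O). At a marked point, $F$ is $y^n$ times a unit and $\partial F$ has no zeros outside $0$. This gives (M). At a node, $y\,\partial F$ has a dominant term, whose exponent equals both $n+s_v$ and $n-s_{v'}$. This gives (N).

Conversely, assume the condition. Morphisms $h_v=\sum h_my^m$ as in (ii) exist by Theorem~\ref{localth}. We construct $F$ with all $a_m\in\Delta_m$ and with $a_m=h_m$ for $m\gg0$. The differences $a_m-h_m$ then tend to zero as $m\to-\infty$, and each is smaller than $r_m$. So $N(F_v-h_v)<1$ by \eqref{weights}.

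At an ordinary point take $F=\sum_{m\ge1}h_my^m$. Then $c^{-1}\partial F$ is a unit.

At a marked point take $F=\sum_{m\ge n}h_my^m$. If $\cha k=p$, omit also the terms with $p\nmid m$ and $m<n+s$. This is allowed because they satisfy $|h_m|<|c|\le r_m$. Then $F/y^n$ and $\partial F/(cy^{n+s-1})$ are units.

At a node, expand $1/h_{v'}=\sum h'_m(y/\pi)^m$. For $m\gg0$ the disc $\Delta'_m$ contains $0$ and has radius at least $|c'|$, where $c'$ is the constant at $v'$. So $a_m=h_m$ lies in the intersection in (N). Symmetrically, $a_m=\varpi\pi^{-m}h'_m$ lies in it for $m\ll0$. For the finitely many other $m$, choose any $a_m$ in the intersection.

The series $F=\sum a_my^m$ converges on the annulus. The term of exponent $n$ is maximal in $F$ at both ends, so it is strictly dominant inside. The same holds for the term of exponent $n+s$ in $y\,\partial F$. Thus $F$ is finite and \'etale. At $v'$ we obtain $N(1/F_{v'}-1/h_{v'})<1$. Multiplying by $F_{v'}h_{v'}$ gives the required estimate.
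\end{proof}

\begin{theor}\label{redth}
Let $f$ be a triangulated cover with log reduction $\lambda$. At each vertex choose a datum induced by $f$. It may be of order one, or pure if $f$ is pure there. These data form an enhancement of $\lambda$.
\end{theor}
\begin{proof}
The data are admissible by Theorem~\ref{localth}. The restriction of $f$ to a formal fiber is a model, so Lemma~\ref{modellem} applies.
\end{proof}

\subsection{A simple form of the node condition}
At a branch $v$ of a node, with uniformizers $\wt x$ and $\wt y$, write
\[
\phi(d\wt x/\wt x)=(b_v\wt y^{s_v}+\cdots)\,d\wt y/\wt y,\qquad b_v\in\tk^\times .
\]
Let $c$ and $c'$ be the constants at $v$ and $v'$. In the next lemma we identify $\tk^\times$ with a subgroup of $k^\times/(1+\kcc)$.

\begin{lem}\label{simplelem}
Assume that both data have order one and $|c|,|c'|\ge|p|$. The inequalities always hold if $\cha k=p$. Then (N) is equivalent to
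\[
s_v+s_{v'}=0\quad\text{and}\quad c\,b_v\,\pi^{s_v}=c'\,b_{v'}\ \text{ in }k^\times/(1+\kcc).
\]
If $s_v=s_{v'}=0$, the last equation is automatic.
\end{lem}
\begin{proof}
We may assume that $s=s_v=-s_{v'}\ge0$. An element of the intersection for $m=n+s$ gives the equation. For $m=n$ both discs contain units, so they have radius $1$. They coincide because $\lambda$ respects the parameters. This proves the necessity and the last claim.

Now assume the equation, so that $|c'|=|c||\pi|^s$. Put $\Delta''_m=\varpi\pi^{-m}\Delta'_m$.
\begin{itemize}
\item If $m>n+s$, then $0\in\Delta'_m$, and comparing radii gives $\Delta_m\subseteq\Delta''_m$. Similarly, $\Delta''_m\subseteq\Delta_m$ for $m<n$.
\item If $m>n$ and $p\mid m$, then $\Delta'_m=\kcc$, so $\Delta_m\subseteq\Delta''_m$. In particular, $p\nmid n+s$ when $s>0$.
\item If $n<m<n+s$ and $p\nmid m$, then $\Delta_m=\{|a|<|c|\}$ contains $\Delta''_m$.
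\item If $m=n+s>n$, then the two discs coincide by the equation.\qedhere
\end{itemize}
\end{proof}

When the different drops below $|p|$, condition (N) says more. For example, if $m>n$ and $|m||\pi|^{m-n}>|c'|$, then it forces the coefficient $\alpha_m$ of $\lambda$ to vanish.

\section{Lifting over a given curve}\label{fixedsec}

\subsection{Correcting the lift of a component}

\subsubsection{Notation}
Let $\wh X$ and $\wh Y$ be nice curves with smooth reductions $D_0$ and $C_0$, and let $\eta$ be the vertex of $\wh Y$. Fix a finite morphism $\lambda\colon C_0\to D_0$ with an admissible datum $(c,\Phi)$. Fix also a finite set of closed points $S\subset D_0$, and coordinates $x_u$ and $y_v$ on the residue discs of all $u\in S$ and $v\in\lambda^{-1}(S)$.

For $\sigma\in|k^\times|$ with $\sigma<1$, let $X^\sigma$ and $Y^\sigma$ be obtained by removing the discs $|x_u|<\sigma$ and $|y_v|^{n_v}<\sigma$. Put
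\[
A_v=\{\sigma\le|y_v|^{n_v}<1\},\qquad O_v=\{|y_v|^{n_v}=\sigma\}.
\]

\begin{lem}\label{approxlem}
Assume that $C_0$ is affine. Let $\eps_v\in\cR_v$ satisfy $N(\eps_v)<\rho<1$. For any $\sigma$ close enough to $1$ and any $\gamma>0$, there is a function $\eps$ on $Y^\sigma$ such that:

(i) $|\eps|\le\rho$ on $Y^\sigma$, and $N(\eps)\le\rho$ at $\eta$;

(ii) $|y_v\,\partial\eps|\le\rho|c|$ on each $A_v$, where $\partial=\partial/\partial y_v$;

(iii) $|\eps-\eps_v|<\gamma$ on each $O_v$.
\end{lem}
\begin{proof}
Let $B$ be the chart of $\wh Y$. Choose $b\in B$ that vanishes at the centers $y_v=0$ and such that $\wt b$ has a simple zero at each $v$. The assertions do not change if we replace each $y_v$ by $b$.

The algebra $B/bB$ is finite over $\kc$, so it is a product of local rings. Let $e_v\in B$ lift the idempotent of $v$. Then $e_v(e_v-1)\in bB$. Hence $|e_v-1|\le|b|$ on the residue disc of $v$, and $e_v/b$ is analytic and bounded by $1$ outside this disc.

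Take $\sigma$ so close to $1$ that $|\eps_v|\le\rho$ and $|b\,\partial\eps_v|\le\rho|c|$ on $A_v$. Truncate the expansion of $\eps_v$ to a Laurent polynomial $P_v(b)$ with $|P_v(b)-\eps_v|<\gamma$ on $O_v$. The two bounds hold for $P_v(b)$ too. By \eqref{weights}, its coefficients satisfy $|a_m|\le\rho r_m$. Put
\[
\eps=\sum_v e_v^M P_v(b),
\]
where $M$ is a large power of $p$.

Once $M$ exceeds the orders of the poles of the $P_v$, this function is analytic and bounded by $\rho$ on $Y^\sigma$. For large $M$ we have $\left|\binom Ml\right|\le|c|$ for $1\le l\le\ell$. So $N(e_v^M)\le1$, and (i) follows. Next,
\[
b\,\partial\big(e_v^MP_v\big)=Me_v^{M-1}(b\,\partial e_v)P_v+e_v^M\,b\,\partial P_v.
\]
Both terms are bounded by $\rho|c|$ on $A_v$, by the bounds on $P_v$. The same holds on the other annuli, because there $|e_v|\le|b|$, while $|a_m|\le\rho$ and $|ma_m|\le\rho|c|$. This proves (ii). Finally, as $M$ grows, $e_v^M$ tends uniformly to $1$ on $O_v$ and to $0$ on the other circles. This gives (iii).
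\end{proof}

\begin{prop}\label{corprop}
Assume that $D_0$ is affine or that $\lambda$ is generically \'etale. Let $h$ be a morphism to $\wh X$ that induces $(c,\Phi)$, is defined on $Y^\sigma$ for $\sigma$ close to $1$, and acts as $\lambda$ on residue classes. Put $h_v=h^*x_{\lambda(v)}$, and let $F_v\in\cR_v$ satisfy $N(F_v-h_v)<1$.

Then for any $\sigma$ close enough to $1$ there is a finite morphism $f\colon Y^\sigma\to X^\sigma$ with reduction $\lambda$ such that:

(i) $f$ induces $(c,\Phi)$ and is \'etale on each $A_v$;

(ii) on each $O_v$ we have $f^*x_{\lambda(v)}=F_v\big(y_v(1+\psi_v)\big)$ for a function $\psi_v$ with $|\psi_v|<1$.
\end{prop}
\begin{proof}
Write $y=y_v$, $n=n_v$, $s=s_v$ and $f_v=f^*x_{\lambda(v)}$. For $\sigma$ close to $1$ we have on $A_v$
\[
|h_v|=|F_v|=|y|^n,\qquad |y\,\partial h_v|=|y\,\partial F_v|=|c||y|^{n+s}.
\]
Let $\mu=|c|\sigma^{(n+s)/n}$ be the value of the last function on $O_v$. In the expansion
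\[
F_v(y(1+\psi))=F_v+\psi\,y\,\partial F_v+\sum_{l\ge2}\psi^l\,y^l\partial^{[l]}F_v
\]
all coefficients are bounded by $1$ on $O_v$. So, by Hensel's lemma, (ii) follows from the inequality
\begin{equation}\label{hensel}
|f_v-F_v|<\mu^2\quad\text{on }O_v.
\end{equation}

If $\lambda$ is generically \'etale, take $f=h$. Here $|c|=1$, so $\mu\to1$ as $\sigma\to1$, while $|h_v-F_v|$ stays bounded away from $1$. Hence \eqref{hensel} holds.

Assume now that $D_0$ is affine, and let $A$ be the chart of $\wh X$. Choose a continuous derivation $\theta$ of $A$ whose reduction has no zeros in $S$. By formal smoothness, $a\mapsto a+\theta(a)T$ extends to a homomorphism $A\to A[[T]]$. It defines a morphism
\[
\Theta\colon\wh X\times\{|T|<1\}\to\wh X
\]
that preserves residue discs.

On the disc of $u\in S$, with $x=x_u$, this morphism is given by a series
\[
G(x,T)=x+\theta(x)T+\dots\in\kc[[x,T]],
\]
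in which $\theta(x)$ is a unit. So there is $G^*\in Z\,\kc[[x,Z]]$ with $G(x,G^*(x,Z))=x+Z$. Put
\[
\eps_v=G^*(h_v,F_v-h_v),\qquad\text{so that}\qquad G(h_v,\eps_v)=F_v.
\]
Since $N(h_v)\le1$ and $G^*$ is divisible by $Z$, formula \eqref{chain} gives $N(\eps_v)\le N(F_v-h_v)<1$.

Fix $\rho<1$ larger than all the $N(\eps_v)$. Take $\sigma$ so close to $1$ that Lemma~\ref{approxlem} applies and that $|y|^n>\rho$ and $|y|^{n+s}>\rho$ on each $A_v$. Apply the lemma with $\gamma$ smaller than all the numbers $\mu^2$, and put $f=\Theta(h,\eps)$.

For $a\in A$, the difference $f^*a-h^*a$ is a power series in $\eps$ without constant term and with coefficients in $h^*A$. So $N(f^*a-h^*a)\le\rho$, and $f$ induces $(c,\Phi)$. On $A_v$ we have $f_v=G(h_v,\eps)$, whence
\[
|f_v-h_v|\le\rho<|h_v|,\qquad
|y\,\partial(f_v-h_v)|\le\rho\max(|c|,|y\,\partial h_v|)<|y\,\partial h_v|.
\]
Thus $f$ is \'etale on $A_v$ and $|f_v|=|y|^n$ there. On $O_v$ we have $|f_v-F_v|\le|\eps-\eps_v|<\mu^2$, which is \eqref{hensel}.

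In both cases $f$ maps $Y^\sigma$ to $X^\sigma$ with finite fibers. It induces finite maps of residue curves at $\eta$ and at the maximal points of the $O_v$. So it is boundaryless, and hence finite.
\end{proof}

\subsection{The lifting theorem with a given target}

\begin{theor}\label{fixedth}
Let $\lambda\colon C\to D$ be an enhanced finite morphism of nice log curves that is generically \'etale over every proper component of $D$. Then for any triangulated nice curve $X$ with log reduction $D$ there is a lift $f\colon Y\to X$.
\end{theor}
\begin{proof}
Step 1. \emph{Setup.} Choose coordinates $x_u$ on the formal fibers of $X$. At a marked point we require $x_u$ to vanish at the marked point of $X$. At a node with branches $u,u'$ we require $x_ux_{u'}=\varpi$.

For each $D_i$, take its vertex together with all adjacent discs. For each branch $u\in D_i$ of a node, add an open unit disc with coordinate $x_u$, glued along $|\varpi|^{1/2}<|x_u|<1$. The resulting curve $\wh X_i$ has smooth reduction $D_i$. So it is the part over $D_i$ of a projective curve with good reduction. For each $C_j$ choose a curve $\wh Y_j$ of the same kind with reduction $C_j$.

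Step 2. \emph{Components.} For each $C_j$ over $D_i$, Theorem~\ref{localth} gives a morphism $h_j$ from a neighborhood of the vertex of $\wh Y_j$ to $\wh X_i$ that induces $(c_j,\Phi_j)$. After shrinking the neighborhood, $h_j$ acts as $\lambda$ on residue classes. The neighborhood contains all but finitely many residue discs, and an outer annulus in each of the remaining ones.

Choose a finite set of closed points of $D$ that contains the nodes, the marked points, and the images of these remaining discs. Call its points and their preimages \emph{special}.

Step 3. \emph{Closed points.} Choose coordinates $y_v$ on the residue discs of the $\wh Y_j$ at all branches of special points. By Lemma~\ref{modellem}, each special point $z\in C$ has a model $F_z$ whose expansions differ from those of the $h_j$ by elements with $N<1$.

Apply Proposition~\ref{corprop} to each $C_j$, with one $\sigma$ so close to $1$ that $\sigma^2>|\varpi|$ at all nodes. We obtain finite morphisms $f_j\colon Y_j^\sigma\to X_i^\sigma$.

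Step 4. \emph{Gluing.} The curve $X$ is the union of the $X_i^\sigma$, the closed discs $|x_u|\le\sigma$ at special smooth points, and the closed annuli $|\varpi|/\sigma\le|x_u|\le\sigma$ at nodes. These pieces meet along circles.

Let $Y_z$ be the preimage of the corresponding disc or annulus under $F_z$. It is again a closed disc or annulus. For each branch $v$ of $z$, glue the circle $O_v\subset Y_j^\sigma$ to the boundary circle of $Y_z$ by $y_v\mapsto y_v(1+\psi_v)$. By Proposition~\ref{corprop}(ii), the maps $f_j$ and $F_z$ agree on the overlaps. We obtain a curve $Y$ and a finite morphism $f\colon Y\to X$.

Step 5. \emph{Verification.} The vertices of the $Y_j^\sigma$, the maximal points of the circles, and the centers of the marked discs form a triangulation of $Y$. Each circle contributes a projective line with at most two nodes and marked points in total. So it can be omitted from the triangulation, and the reduction becomes $C$. The gluing maps are congruent to the identity, so the parameters of the nodes are the given ones.

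By construction, $f$ reduces to $\lambda$ and induces the given data. It is \'etale on the special formal fibers outside the marked points. On a non-special residue disc it is given by a series $F$ such that $c_j^{-1}\partial F\in\kc[[y]]$. This derivative is a unit by (O). So $f$ is \'etale there too, and it is a lift.
\end{proof}

The next result extends such a lift over the missing discs. The argument is the usual algebraization of a cover on the boundary of a disc, compare \cite{Gar}.

\begin{cor}\label{stablecor}
Let $\lambda\colon C\to D$ be any enhanced finite morphism, and let $X$ be any curve with log reduction $D$. Choose an ordinary point on each critical component. Let $D'$ and $X'$ be the complements of these points and of their residue discs. Then there is a cover $Y\to X$ whose restriction over $X'$ is a lift of the restriction of $\lambda$ over $D'$.
\end{cor}
\begin{proof}
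Theorem~\ref{fixedth} gives a lift $Y'\to X'$. Let $u$ be one of the chosen points. Take a small affine neighborhood $U$ of $u$ with chart $A$, and $t\in A$ such that $\wt t$ vanishes only at $u$. Then $A^*=A\{t^{-1}\}$ is the chart of $U\setminus\{u\}$.

Finite extensions of $\tk(U)$ are simple. So, after shrinking $U$, each component of $Y'$ over $U\setminus\{u\}$ is given by an algebra $A^*_k[T]/(P)$, where $P$ is monic with invertible discriminant. By Hensel's lemma this algebra does not change under small perturbations of $P$. We may therefore assume that $P$ has coefficients in the dense subring $A_k[t^{-1}]$.

The normalization of $A_k$ in the extension defined by $P$ gives a quasi-smooth finite cover that extends our component over the disc of $u$. Glue all these covers to $Y'$.
\end{proof}

\section{Proper components}\label{propersec}

\subsection{Rigidity of pure covers}
On a chart where it is \'etale, a pure cover is determined by its datum, up to automorphisms of both source and target. The idea of changing both coordinates comes from the classification of annular $p$-covers in \cite[\S4]{BT}.

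\begin{lem}\label{rigidlem}
Let $h,h'\colon A\to B$ be homomorphisms of charts with \'etale coordinates $x$ and $y$. Assume that they have the same reduction, which identifies $\wt A$ with $\wt B^q$. Assume also that they induce the same pure datum $(c,\Phi)$, and that $\phi$ has no zeros. Then $h'=\psi_B\circ h\circ\psi_A$ for automorphisms $\psi_A$ and $\psi_B$ that reduce to the identity.
\end{lem}
\begin{proof}
Let $R$ be as in Lemma~\ref{Rlem}. By assumption $N(h'(x)-h(x))<1$, so $h'(x)-h(x)\in tR$ for some $t\in\kcc$. Since $c^{-1}\partial h(x)$ is a unit, Lemma~\ref{Rlem}(i) lets us write
\[
h'(x)-h(x)=t\big(h(a)+b\,\partial h(x)\big),\qquad a\in A,\ b\in B.
\]
Let $\psi_{A,1}$ and $\psi_{B,1}$ be the automorphisms, congruent to the identity modulo $t$, given by $x\mapsto x+ta$ and $y\mapsto y+tb$. For $r\in R$ we have
\[
\psi_{B,1}(r)=r+\sum_{l\ge1}t^l\,b^l\partial^{[l]}r.
\]
Each $b^l\partial^{[l]}r$ lies in $R$ by Lemma~\ref{Rlem}. Indeed, it lies in $cB$ if $q\nmid l$, and both factors lie in $R$ if $q\mid l$.

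Put $h_1=\psi_{B,1}\circ h\circ\psi_{A,1}$. Modulo $t^2R$ we obtain
\[
h_1(x)=\psi_{B,1}\big(h(x)+th(a)\big)=h(x)+tb\,\partial h(x)+th(a)=h'(x).
\]
In particular, $h_1$ induces the same datum, and we can repeat the step with $t^2$ in place of $t$. The compositions of the successive automorphisms converge. In the limit, $\psi_B\circ h\circ\psi_A$ and $h'$ have the same reduction and agree on the \'etale coordinate $x$. Hence they are equal.
\end{proof}

\subsection{The main theorem}

\begin{theor}\label{mainth}
Let $\lambda\colon C\to D$ be an enhanced finite morphism of nice log curves. Assume that over each critical component of $D$ there is only one inseparable component of $C$, and that it has degree $p$ or carries a pure datum. Then $\lambda$ has a lift.
\end{theor}
\begin{proof}
By Remark~\ref{prem} we may assume that all these components carry pure data.

Step 1. \emph{Removing points.} Let $D_i$ be critical, and let $C_j$ be the inseparable component over it. Write its datum as in \eqref{A2}, with $a=w^q$ and $g$. Choose a non-empty affine open $U\subset D_i$ consisting of ordinary points, such that $a$ is an \'etale coordinate on $U$ and $g$ is regular on the preimage $V\subset C_j$ of $U$. Choose a point $u\in U$.

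Do this for all critical components, and let $D'$ be the complement of the chosen points. It has no critical components. By Theorem~\ref{fixedth}, the restriction of $\lambda$ over $D'$ has a lift $f'\colon Y'\to X'$.

Step 2. \emph{A lift near $u$.} Let $A$ and $B$ be charts with reductions $U$ and $V$, and let $x\in A$ lift $a$. Since $x$ is \'etale, there is a homomorphism $h\colon A\to B$ that lifts $\lambda$ and satisfies
\[
h(x)=\wh w^{\,q}+c_j\wh g.
\]
It is finite and induces $(c_j,\Phi_j)$. By (O), $c_j^{-1}\partial h(x)$ is a unit, so $h$ is \'etale on the generic fiber.

The other components of $\lambda^{-1}(U)$ are \'etale over $U$, again by (O). They lift uniquely to finite \'etale covers of $\Spf A$.

Step 3. \emph{Gluing.} Over $U\setminus\{u\}$ we now have two lifts of $\lambda$, coming from Steps 1 and 2. By Lemma~\ref{rigidlem}, their parts over $V$ are isomorphic, through isomorphisms of sources and targets that reduce to the identity. The isomorphism of targets extends uniquely to the \'etale sheets.

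Glue the formal models along these isomorphisms, for all $u$. This gives a finite morphism of semistable formal curves with log reduction $\lambda$. Its generic fiber is the required lift.
\end{proof}

\begin{rem}\label{btrem}
Let us recover \cite[Theorem~6.2.3]{BT}. Let $\lambda$ be minimally wild, with a $p$-enhancement $(\delta,\phi)$ in the sense of \cite[\S5.3]{BT}. We read the condition imposed there at ordinary points as $\ord_v\phi=0$, which is what \'etaleness over a disc requires.

Choose $c_j$ with $|c_j|=\delta_j$, taking $c_j=1$ if $\delta_j=1$ and $c_j=p$ if $\delta_j=|p|$. Then \eqref{A1} is the requirement that $\phi_j$ be the trace form, exact, or mixed. Conditions (O) and (M) hold.

At a node, a $p$-enhancement prescribes only $|\pi|$, and it satisfies the equation of Lemma~\ref{simplelem} up to a unit. If $s_v\ne0$, multiply $\pi$ by a unit so that the equation holds. Then adjust $\varpi$ and the other parameters in the fiber accordingly. This is harmless, since the other nodes in the fiber are tame and have $s=0$. Now Theorem~\ref{mainth} applies.

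Theorem~\ref{mainth} is more general even for proper curves whose inseparable components all have degree $p$. For example, it allows two wild nodes in a fiber. When $\cha k=p$, it also allows arbitrary wild marked points on the separable components.
\end{rem}

\section{Obstructions}\label{countersec}

\subsection{Covers of supersingular curves}
The examples below exploit the rigidity of isogenies. The estimate at the end of the proof is the standard one from the theory of the canonical subgroup, due to Lubin and Katz \cite[Chapter~3]{Kat}.

\begin{theor}\label{counterth}
(i) Let $(q_1,\dots,q_r)$ be a non-empty list of powers $q_j>1$ of $p$, other than $(p)$. There is a finite morphism of proper nice log curves, with an enhancement of order one, that has no lift. It has type $(q_1,\dots,q_r)$ over one component and is generically \'etale over the others.

(ii) There are an enhanced morphism $C\to D$ of smooth proper curves of degree $p$ and a curve $X$ with reduction $D$, such that no lift has target $X$.
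\end{theor}
\begin{proof}
Let $E$ be a supersingular elliptic curve over $\tk$, and let $E_j\to E$ be the purely inseparable morphism of degree $q_j$. Let $\phi_j$ take a non-zero invariant form on $E$ to a non-zero invariant form on $E_j$. The latter is exact. So $(c,\phi_j)$ is admissible whenever $|p|<|c|<1$, and it satisfies (O) at every point.

(ii) Take $q_1=p$ and any $X$ with reduction $E$. A lift of $(c,\phi_1)$ is an \'etale cover of $X$ of degree $p$ with different $|c|$. There are only finitely many \'etale covers of degree $p$, and infinitely many values of $|c|$.

(i) After reordering, either $q_1\ge p^2$ (case 1), or $r\ge2$ and all $q_j$ equal $p$ (case 2). In case 2 we take the $(E_j,\phi_j)$ to be copies of one pair.

Step 1. \emph{Construction.} Fix $\varpi\in k$ with $|p|^{1/2}<|\varpi|<1$, and roots $\pi_j=\varpi^{1/q_j}$, taken equal in case 2. Put $c_j=\zeta_j\pi_j^{q_j-1}$. Here $\zeta_j=1$, except that in case 2 we take for $\zeta_2$ a unit with $\wt\zeta_2\ne1$.

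Choose two points $u_1,u_2\in E$. Let $x$ be a uniformizer at $u_i$ and put $y=x^{1/q_j}$. Then $\phi_j(dx)=dg_{ij}$ for a series $g_{ij}=\gamma_{ij}y+\dots\in\tk[[y]]$ with $\gamma_{ij}\ne0$. Put $b_{ij}=0$, except that $b_{21}=1$ in case 1. Consider
\[
F_{ij}=y^{q_j}+b_{ij}\pi_j^{q_j-p}y^p+c_j\wh g_{ij}(y),
\]
where the lift $\wh g_{ij}$ has no constant term. This is a finite \'etale morphism from $|\pi_j|<|y|<1$ to $|\varpi|<|x|<1$. At the outer end it induces $(c_j,\phi_j)$, because $|p|<|c_j|$. At the inner end, in the coordinates $t=y/\pi_j$ and $x/\varpi$, it reduces to the separable map
\[
\lambda_{ij}(t)=t^{q_j}+b_{ij}t^p+\wt\zeta_j\gamma_{ij}t.
\]

Attach projective lines $P_1$ and $P_2$ to $E$, gluing $\infty\in P_i$ to $u_i$ with parameter $\varpi$. Similarly, attach lines $P_{ij}$ to $E_j$ with parameter $\pi_j$. Map $P_{ij}$ to $P_i$ by $\lambda_{ij}$, and give it the datum consisting of $c=1$ and the trace form.

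To make the source connected, glue $0\in P_1$ to $0\in P_2$ in a further node $z_0$. Glue the fibers over these two points by a bijection for which the source becomes connected, and pull back the parameter of $z_0$. We obtain a finite morphism $\lambda\colon C\to D$ without marked points.

The maps $\lambda_{ij}$ are \'etale on $\mathbf A^1$. The $F_{ij}$ are models of the wild nodes, and isomorphisms of annuli are models of the nodes over $z_0$. By Lemma~\ref{modellem}, our data form an enhancement.

Step 2. \emph{Reduction to isogenies.} Suppose that $Y\to X$ is a lift. It is \'etale, and it splits over the annulus of $z_0$. Cut this annulus and its preimages, and close the cuts by discs. We obtain a curve $X_0$ with reduction $E\cup P_1\cup P_2$, and \'etale covers $f_j\colon Y_j\to X_0$ with sources reducing to $E_j\cup P_{1j}\cup P_{2j}$.

Thus $X_0$ has genus one and good supersingular reduction. After a choice of origins, the $f_j$ are isogenies.

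Step 3. \emph{Case 1.} The vertices of $P_1$ and $P_2$ are the maximal points of two closed discs of the same radius $|\varpi|$. So a translation of $X_0$ takes the first to the second. This translation lifts to $Y_1$. Hence the covers $\lambda_{11}$ and $\lambda_{21}$ differ by automorphisms of the source and the target.

Both covers are ramified only at infinity, so these automorphisms are affine. But an affine substitution in $t^{q_1}+\gamma_{11}t$ cannot produce a term $t^p$. This is a contradiction.

Step 4. \emph{Case 2.} The covers $t^p+\gamma t$ and $t^p+\wt\zeta_2\gamma t$ of $P_1$, where $\gamma=\gamma_{11}=\gamma_{12}$, are not isomorphic over $P_1$. Indeed, an isomorphism $t\mapsto et+e'$ would have $e^p=1$, and so $\wt\zeta_2=1$. Hence $Y_1$ and $Y_2$ are not isomorphic over $X_0$. Therefore the kernels $H_1,H_2\subset X_0[p]$ of the dual isogenies are distinct.

If $\cha k=p$ this is impossible, since the dual of an \'etale isogeny of degree $p$ has the kernel of Frobenius as its kernel.

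Assume that $\cha k=0$. Then $H_1$ and $H_2$ generate $X_0[p]$, which lies in the formal group of $X_0$. Let $T$ be a coordinate on this formal group. The dual of $f_j$ is given by an integral power series whose zeros are the points of $H_j$, and whose linear coefficient has absolute value $|p/c_j|$. The non-zero points of the cyclic group $H_j$ all have the same $|T|$. By Weierstrass preparation this value is $\rho=|p/c_1|^{1/(p-1)}$, for both $j=1$ and $j=2$.

The points with $|T|\le\rho$ form a subgroup, which therefore contains $X_0[p]$. Weierstrass preparation for multiplication by $p$ now gives
\[
|p|\le\rho^{p^2-1}=|p/c_1|^{p+1}.
\]
So $|c_1|\le|p|^{p/(p+1)}\le|p|^{1/2}$. This contradicts $|c_1|>|\varpi|>|p|^{1/2}$.
\end{proof}

\begin{rem}
(i) In type $(p,p)$ the example is a $p$-enhancement in the sense of \cite{BT}, and all its wild points have multiplicity $p$. So the lifting theorem of \cite{BT} does not extend to morphisms that are minimally wild on the source, although the reduction theorem of \cite{BT} covers them. Both sheets are pure by Remark~\ref{prem}, so Theorem~\ref{mainth} does need a single inseparable component. The examples of type $(q)$ with $q\ge p^2$ show that it also needs purity.

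(ii) By Theorem~\ref{fixedth}, each example in Theorem~\ref{counterth}(i) lifts after any one ordinary point of $E$ is removed. Hence no further condition that is Zariski local on $D$ can characterize the liftable enhancements.
\end{rem}

\end{document}
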